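\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainagain}{Theorem \ref{main}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\TV}{\mathrm{T.V.}}

\title{An elementary proof of the sharp upper bound for the random to random shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernstein and Nestoridi that the random to random card shuffle mixes within $\frac34 n\log n-\frac14 n\log\log n+O(n)$ steps. Together with Subag's lower bound, this theorem gives cutoff. The proof puts the transition matrix in block triangular form by counting subsequences of the deck. It uses no representation theory and no formula for the eigenvalues, and it holds for every $n\ge2$.
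\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In the random to random shuffle, a uniformly chosen card is taken out of a deck of $n$ cards and put back in one of the $n$ available slots, also chosen uniformly. Diaconis and Saloff-Coste \cite{DSC} showed that $O(n\log n)$ such steps mix the deck. The constant in the upper bound was brought down to $4$ by Uyemura-Reyes \cite{UR}, to $2$ by Saloff-Coste and Z\'u\~niga \cite{SZ}, and to about $1.53$ by Qin and Morris \cite{QM}. Diaconis \cite{Dia} conjectured cutoff at $\frac34n\log n$. Subag \cite{Subag} supplied the lower bound, and Bernstein and Nestoridi \cite{BN} settled the conjecture with a matching upper bound.

This paper gives a new proof of that upper bound. Let $P$ be the transition matrix of the shuffle, let $P_x^{*t}=P^t(x,\cdot)$, and let $\pi$ be the uniform measure on $S_n$. The distance to stationarity is measured by
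\[
\|P_x^{*t}-\pi\|_{\TV}=\frac12\sum_{y\in S_n}|P_x^{*t}(y)-\pi(y)|,
\]
and $\|\cdot\|_2$ denotes the $\ell^2$ norm with respect to the stationary measure.

\begin{theorem}\label{main}
Let $n\ge2$ and $c\ge1$. For every integer $t\ge\frac34n\log n-\frac14n\log\log n+cn$ and every $x\in S_n$,
\[
\|P_x^{*t}-\pi\|_{\TV}\le\frac12\left\|\frac{P_x^{*t}}{\pi}-1\right\|_2\le e^{-c}.
\]
\end{theorem}

Theorem 1 of \cite{BN} is this bound for $c\ge2$ and $n$ sufficiently large. In the other direction, Subag \cite[Theorem 1.1]{Subag} proved that the total variation distance at time $\frac34n\log n-\frac14n\log\log n-c_nn$ tends to $1$ whenever $c_n\to\infty$. As in \cite{BN}, the two statements together give cutoff with a window of order $n$. The upper bound of \cite{BN} for decks with repeated cards also follows.

\begin{corollary}\label{repeated}
The inequalities of Theorem \ref{main} hold for any deck of $n$ cards, not necessarily distinct, with $\pi$ the uniform measure on its arrangements.
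\end{corollary}

The proof in \cite{BN}, which is the only earlier one that we know, starts from the complete diagonalization of $P$ by Dieker and Saliola \cite{DS}. It controls the multiplicities through a jeu de taquin bijection of Reiner, Saliola and Welker \cite{RSW}, and then estimates the resulting sum in three ranges. The diagonalization has since been simplified by Axelrod-Freed, Brauner, Chiang, Commins and Lang \cite{ABCCL}, using Jucys--Murphy elements and Young's seminormal forms; see also Brauner, Commins, Grinberg and Saliola \cite{BCGS}.

Here $P$ is never diagonalized. We let it act on functions that count the occurrences of a pattern in the deck, where a pattern consists of $l$ specified cards and $k$ wildcards. One counting identity shows that this action is block triangular, with eigenvalues at most $1-l/n-k^2/n^2$ on the block given by $l$ and $k$. A second identity shows that this block has size at most $n^l\binom{k+l-1}{k}$. The $\ell^2$ distance is then bounded by a single geometric series. The proof of Theorem \ref{main} relies on none of the works cited.

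It does owe several ideas to them. The $\ell^2$ method is that of Diaconis and Shahshahani \cite{DSh}. Sorting the spectrum by two parameters $l$ and $k$, with Gaussian decay in $k$, is the strategy of \cite{BN}, where these parameters are read from a pair of partitions and the exact formula yields the slightly sharper bound $1-l/n-(k^2+kl)/n^2$. Our filtration refines the one by relative orders of $m$ cards, a form of which appears in \cite{RSW}. Lemma \ref{step} is akin to the commutation relations for insertion operators in \cite{DS} and to the recursion in \cite[Theorem 1.6]{ABCCL}. Even-Zohar, Lakrec and Tessler \cite{ELT} used the operators of \cite{DS} to study subsequence counts in random words. Finally, triangularizing a Markov chain on polynomials of increasing degree is a classical device; see Cannings \cite{Can}.

Section \ref{spectrum} constructs the blocks, bounds their eigenvalues (Section \ref{eigs}) and bounds their sizes (Section \ref{mults}). Theorem \ref{main} is proved in Section \ref{upper}, and Corollary \ref{repeated} in Section \ref{rep}.

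\section{Eigenvalues and multiplicities}\label{spectrum}

We write a deck $x\in S_n$ as the word listing the cards $1,\dots,n$ from top to bottom, and we let $P$ act on real functions by $Pf(x)=\sum_yP(x,y)f(y)$. The following lemma is standard.

\begin{lemma}\label{l2}
The matrix $P$ is symmetric with nonnegative eigenvalues, and for every $x\in S_n$,
\[
4\|P_x^{*t}-\pi\|_{\TV}^2\le\left\|\frac{P_x^{*t}}{\pi}-1\right\|_2^2=\tr P^{2t}-1.
\]
\end{lemma}

\begin{proof}
Fix a card, and call two decks equivalent if they agree once that card is removed. Reinserting the card at random averages a function over each equivalence class, so it is an orthogonal projection. As the mean of $n$ such projections, $P$ is symmetric and positive semidefinite.

The inequality is Cauchy--Schwarz. The middle term equals $n!\sum_yP^t(x,y)^2-1=n!\,P^{2t}(x,x)-1$, and relabeling the cards shows that $P^{2t}(x,x)$ does not depend on $x$.
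\end{proof}

\subsection{Bounding the eigenvalues}\label{eigs}

A \emph{pattern} is a word $w=w_1\cdots w_m$ of length $0\le m\le n$ in the letters $1,\dots,n$ and $*$, in which no card is repeated. Its \emph{type} is $(m,l)$, where $l$ is the number of cards in it. Throughout, $k=m-l$ is the number of stars. A \emph{filling} of $w$ is a pattern obtained by replacing every star with a card, so its letters are $m$ distinct cards. Define
\[
f_w(x)=\#\{\text{fillings of $w$ that are subsequences of $x$}\},
\]
where a subsequence need not be consecutive. If $a$ has no stars, $f_a$ is the indicator that the cards of $a$ lie in the deck in the order $a$. In general, $f_w=\sum_af_a$, summed over the fillings $a$ of $w$.

\begin{example}
The function $f_{*3}$ counts the cards above card $3$. The function $f_{3*1}$ counts the cards between $3$ and $1$ when $3$ is above $1$, and is zero otherwise. For instance, $f_{3*1}(35214)=2$.
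\end{example}

Order the types lexicographically, first by $m$ and then by $l$. Let $V_{m,l}$ be the span of the $f_w$ of type at most $(m,l)$, let $V_{m,l}^-$ be the span of those of strictly smaller type, and put
\[
W_{m,l}=V_{m,l}/V_{m,l}^-.
\]
The spaces $V_{m,l}$ form an increasing chain. It begins with the constants $V_{0,0}=W_{0,0}$. It ends with the space $V_{n,n}$ of all functions, because the patterns of type $(n,n)$ give the indicators of single decks.

Write $w\setminus i$ for $w$ with its $i$th letter deleted, $w[i\to b]$ for $w$ with its $i$th letter replaced by $b$, and $w^{ij}$ for $w$ with its $i$th and $j$th letters exchanged.

\begin{lemma}\label{step}
If $a$ is a pattern of length $m$ without stars, then
\begin{equation}\label{nostars}
n^2Pf_a=n(n-m)f_a+\sum_{i=1}^m\Bigl(f_{a\setminus i}+\sum_{b\notin a}f_{a[i\to b]}\Bigr),
\end{equation}
where $b$ runs over the cards that do not appear in $a$.
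\end{lemma}

\begin{proof}
Evaluated at $x$, the left side counts the choices of a card and a slot after which $a$ is a subsequence of the deck. Moving a card outside $a$ does not change $f_a$, and this gives the first term.

Suppose that the card $a_i$ is moved. If $a\setminus i$ is not a subsequence of $x$, then no slot works and the $i$th summand vanishes. Otherwise $a_i$ must be inserted between $a_{i-1}$ and $a_{i+1}$, where $a_0$ and $a_{m+1}$ stand for the two ends of the deck. The number of such slots is one more than the number of cards other than $a_i$ in this stretch. Those cards are exactly the $b\notin a$ with $f_{a[i\to b]}(x)=1$, so the number of slots is the $i$th summand.
\end{proof}

\begin{proposition}\label{eigbound}
Each $V_{m,l}$ is invariant under $P$. Every eigenvalue $\beta$ of the map induced by $P$ on $W_{m,l}$ satisfies
\[
0\le\beta\le1-\frac ln-\frac{k^2}{n^2}.
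\]
\end{proposition}

\begin{proof}
Let $w$ have type $(m,l)$, and sum \eqref{nostars} over the fillings $a$ of $w$. The patterns $a\setminus i$ are shorter than $w$, so the terms $f_{a\setminus i}$ lie in $V_{m,l}^-$. It remains to compute
\[
g_i=\sum_a\sum_{b\notin a}f_{a[i\to b]}.
\]

If $w_i$ is a star, then $a[i\to b]$ is again a filling of $w$. Each filling arises $n-m$ times, once for each possible value of the discarded card $a_i$. Hence $g_i=(n-m)f_w$.

If $w_i$ is a card, then $a[i\to b]$ runs once through the fillings of $w[i\to*]$ that do not contain the card $w_i$. The other fillings of $w[i\to*]$ have this card either in position $i$ or in a position $j$ where $w$ has a star. Hence
\[
g_i=f_{w[i\to*]}-f_w-\sum_{j:\,w_j=*}f_{w^{ij}}.
\]
The first term on the right has type $(m,l-1)$, so it lies in $V_{m,l}^-$.

There are $k$ positions of the first kind and $l$ of the second. With $\alpha=(n+k)(n-m)-l$, we obtain
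\begin{equation}\label{triangular}
n^2Pf_w\equiv\alpha f_w-\sum_{i:\,w_i\ne*}\ \sum_{j:\,w_j=*}f_{w^{ij}}\pmod{V_{m,l}^-}.
\end{equation}
Since $w^{ij}$ has the same type as $w$, this proves the invariance.

Join two patterns of type $(m,l)$ when they differ by the exchange of a card and a star. This graph is regular of degree $kl$, so its adjacency matrix $A$ has all its eigenvalues in $[-kl,kl]$. The map $w\mapsto f_w$ extends to a linear surjection from the formal linear combinations of these patterns onto $W_{m,l}$. By \eqref{triangular}, it exhibits $n^2P$ on $W_{m,l}$ as a quotient of $\alpha I-A$. Therefore $n^2\beta$ is an eigenvalue of $\alpha I-A$, and
\[
n^2\beta\le\alpha+kl=(n+k)(n-k-l)-l+kl=n^2-nl-k^2-l.
\]
Finally, $\beta$ is also an eigenvalue of $P$, so $\beta\ge0$ by Lemma \ref{l2}.
\end{proof}

\subsection{Bounding the multiplicities}\label{mults}

The functions $f_w$ of a given type are not independent in $W_{m,l}$. One family of relations lets us discard every pattern that ends in a star.

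\begin{proposition}\label{dimbound}
For $m\ge1$, the space $W_{m,l}$ is spanned by the $f_w$ of type $(m,l)$ for which $w$ ends in a card. Consequently $W_{m,0}=0$, and for $l\ge1$,
\[
\dim W_{m,l}\le n^l\binom{k+l-1}{k}.
\]
\end{proposition}

\begin{proof}
Suppose that $w$ has type $(m,l)$ and ends in exactly $r\ge1$ stars. Let $v$ be $w$ without its last star. For $1\le j\le m$, let $v^{(j)}$ be obtained from $v$ by inserting a star so that it becomes the $j$th letter. Then
\begin{equation}\label{relation}
\sum_{j=1}^mf_{v^{(j)}}=(n-m+1)f_v.
\end{equation}
Indeed, both sides count the ways to choose a filling of $v$ that is a subsequence of the deck, together with one further card. The left side sorts these choices by the rank $j$ of the further card among the $m$ chosen ones, counted from the top.

The right side of \eqref{relation} is zero in $W_{m,l}$. On the left, the last $r$ patterns equal $w$. In each of the others, if there are any, the new star precedes the last card of $v$, so the pattern ends in exactly $r-1$ stars. Thus in $W_{m,l}$ we can express $f_w$ through patterns of the same type that end in $r-1$ stars. Induction on $r$ proves the first claim.

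If $l=0$, no pattern ends in a card. If $l\ge1$, such a pattern is determined by the list of its cards, for which there are at most $n^l$ choices, and by the places of its $k$ stars among the first $k+l-1$ positions.
\end{proof}

\begin{example}
For $v=1*$ and $v=*1$, relation \eqref{relation} reads
\[
f_{*1*}+2f_{1**}=(n-2)f_{1*},\qquad 2f_{**1}+f_{*1*}=(n-2)f_{*1}.
\]
So $f_{1**}=-\frac12f_{*1*}=f_{**1}$ in $W_{3,1}$.
\end{example}

\section{The $\frac34n\log n-\frac14n\log\log n$ upper bound}\label{upper}

Put $\theta=\sqrt{(\log n)/n}$, so that $0<\theta<1$. As explained in \cite{BN}, the terms with $l=1$ already suggest the answer. At times of order $n\log n$, about $1/\theta$ values of $k$ contribute, each with about $n$ eigenvalues close to $1-1/n$. One should therefore wait until $ne^{-2t/n}$ falls below $\theta$, which is the time in the theorem. The proof treats all values of $l$ at once.

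\begin{mainagain}
Let $n\ge2$ and $c\ge1$. For every integer $t\ge\frac34n\log n-\frac14n\log\log n+cn$ and every $x\in S_n$,
\[
\|P_x^{*t}-\pi\|_{\TV}\le\frac12\left\|\frac{P_x^{*t}}{\pi}-1\right\|_2\le e^{-c}.
\]
\end{mainagain}

\begin{proof}
By Lemma \ref{l2}, it suffices to show that $\tr P^{2t}-1\le4e^{-2c}$. The assumption on $t$, together with $\log\log n\le\log n$, gives
\[
ne^{-2t/n}\le\theta e^{-2c}\qquad\text{and}\qquad\frac{2t}{n^2}\ge\theta^2.
\]
Let $\beta$ be an eigenvalue of $P$ on $W_{m,l}$. Proposition \ref{eigbound} and the inequalities $1-u\le e^{-u}$ and $u^2\ge u-\frac14$ yield
\begin{equation}\label{oneeig}
n^l\beta^{2t}\le\bigl(ne^{-2t/n}\bigr)^le^{-\theta^2k^2}\le e^{1/4}\bigl(\theta e^{-2c}\bigr)^le^{-\theta k}.
\end{equation}

The trace of $P^{2t}$ is the sum of its traces on the quotients $W_{m,l}$, and $W_{0,0}$ contributes $1$. By Proposition \ref{dimbound}, inequality \eqref{oneeig} and the negative binomial series,
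\[
\tr P^{2t}-1
\le e^{1/4}\sum_{l\ge1}\bigl(\theta e^{-2c}\bigr)^l\sum_{k\ge0}\binom{k+l-1}{k}e^{-\theta k}
=e^{1/4}\sum_{l\ge1}\left(\frac{\theta e^{-2c}}{1-e^{-\theta}}\right)^l.
\]
From $e^\theta\ge1+\theta$ we get $\theta/(1-e^{-\theta})\le1+\theta\le2$. Since $e^{1/4}\le\frac43$ and $2e^{-2c}\le\frac13$, we conclude that
\[
\tr P^{2t}-1\le e^{1/4}\,\frac{2e^{-2c}}{1-2e^{-2c}}\le4e^{-2c}.\qedhere
\]
\end{proof}

\section{Decks with repeated cards}\label{rep}

The case of repeated cards reduces to that of distinct cards by forgetting labels.

\begin{proof}[Proof of Corollary \ref{repeated}]
Label the cards $1,\dots,n$, and let $\phi$ be the map that erases the labels. The shuffle of the given deck is the image under $\phi$ of the shuffle on $S_n$. All fibers of $\phi$ have the same size, so the uniform measure is sent to the uniform measure. The density of the image of $P_x^{*t}$ at an arrangement is then the average of $P_x^{*t}/\pi$ over the corresponding fiber. By Jensen's inequality, this averaging does not increase the $\ell^2$ distance from $1$. Theorem \ref{main} now gives the $\ell^2$ bound, and Cauchy--Schwarz gives the bound in total variation.
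\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCCL}
I.~Axelrod-Freed, S.~Brauner, J.~H.-H. Chiang, P.~Commins and V.~Lang.
Spectrum of random-to-random shuffling in the Hecke algebra.
arXiv:2407.08644, 2024.

\bibitem{BN}
M.~Bernstein and E.~Nestoridi.
Cutoff for random to random card shuffle.
\emph{Ann. Probab.}, 47(5):3303--3320, 2019.

\bibitem{BCGS}
S.~Brauner, P.~Commins, D.~Grinberg and F.~Saliola.
The $q$-deformed random-to-random family in the Hecke algebra.
arXiv:2503.17580, 2025.

\bibitem{Can}
C.~Cannings.
The latent roots of certain Markov chains arising in genetics: a new approach, I. Haploid models.
\emph{Adv. Appl. Probab.}, 6:260--290, 1974.

\bibitem{Dia}
P.~Diaconis.
Mathematical developments from the analysis of riffle shuffling.
In \emph{Groups, combinatorics \& geometry (Durham, 2001)}, pages 73--97. World Scientific, 2003.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste.
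Comparison techniques for random walk on finite groups.
\emph{Ann. Probab.}, 21(4):2131--2156, 1993.

\bibitem{DSh}
P.~Diaconis and M.~Shahshahani.
Generating a random permutation with random transpositions.
\emph{Z. Wahrsch. Verw. Gebiete}, 57(2):159--179, 1981.

\bibitem{DS}
A.~B. Dieker and F.~V. Saliola.
Spectral analysis of random-to-random Markov chains.
\emph{Adv. Math.}, 323:427--485, 2018.

\bibitem{ELT}
C.~Even-Zohar, T.~Lakrec and R.~J. Tessler.
Spectral analysis of word statistics.
arXiv:2012.00742, 2020.

\bibitem{QM}
C.~Qin and B.~Morris.
Improved bounds for the mixing time of the random-to-random shuffle.
\emph{Electron. Commun. Probab.}, 22, paper no.~22, 2017.

\bibitem{RSW}
V.~Reiner, F.~Saliola and V.~Welker.
Spectra of symmetrized shuffling operators.
\emph{Mem. Amer. Math. Soc.}, 228(1072), 2014.

\bibitem{SZ}
L.~Saloff-Coste and J.~Z\'u\~niga.
Refined estimates for some basic random walks on the symmetric and alternating groups.
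\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 4:359--392, 2008.

\bibitem{Subag}
E.~Subag.
A lower bound for the mixing time of the random-to-random insertions shuffle.
\emph{Electron. J. Probab.}, 18, paper no.~20, 2013.

\bibitem{UR}
J.-C. Uyemura-Reyes.
\emph{Random walks, semi-direct products and card shuffling}.
Ph.D. thesis, Stanford University, 2002.

\end{thebibliography}

\end{document}
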